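\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\Imm}{Imm}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Tra}{Tra}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\begin{document}

\title[Elastic metrics on open plane curves]
{Flatness and geodesic distance of elastic metrics on open plane curves: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elastic metrics measure how much a deformation bends and stretches a curve. For a range of parameters, Bauer, Bruveris, Marsland and Michor showed that they are flat on parameterized open plane curves, described their geodesics and distance, and deduced that the space of unparameterized open curves is non-negatively curved. We give a short, self-contained proof for all positive parameters. Flatness, the geodesics and both bounds for the distance follow from one identity in polar coordinates, in which the turning angle is divided by a function of the curve parameter. The resulting distance formula corrects the printed one and holds for every pair of smooth immersions, including pairs that no shortest path joins.
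\end{abstract}

\maketitle

\section{Introduction}

Riemannian shape analysis compares two curves by asking for the cheapest deformation of one into the other. This is usually a hard variational problem, so metrics for which it can be solved in closed form have a special place in the subject. The best known are the elastic metrics
\begin{equation}\label{eq:metric}
G^{a,b}_c(h,h)=\int_0^{2\pi} a^2\langle D_sh,n\rangle^2+b^2\langle D_sh,v\rangle^2\,ds\,,\qquad a,b>0\,.
\end{equation}
Here $h$ is a deformation of the plane curve $c$, and $v$ and $n$ are the unit tangent and normal.

The central theorem of Bauer, Bruveris, Marsland and Michor \cite[Theorems 4.2 and 4.5]{BBMM} concerns open curves modulo translations, with $4b^2\ge a^2$. It identifies this space isometrically with a space of curves on a cone, shows that it is flat, and gives its geodesics and its geodesic distance. As a consequence the quotient by reparameterizations has non-negative sectional curvature \cite[Theorem 6.1]{BBMM}. This note gives an elementary proof of these statements.

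\subsection{Elastic metrics and related work}

Square root transforms that flatten \eqref{eq:metric} were found for $a=b$ in \cite{Younes1998,YMSM} and for $a=2b$ in \cite{SKJJ}. The expression of the general metric through speed and turning angle comes from \cite{MSJ}. The proof in \cite{BBMM} maps curves to a cone in $\R^3$, unrolls the cone, and then uses general properties of $L^2$-metrics on spaces of maps \cite{EM}.

The shortest route to flatness that we know is due to Needham and Kurtek \cite{NK}; see also Younes \cite{Younes2018}. For all $a,b>0$ they use the locally defined map
\[
c\mapsto 2b\,|c'|^{1/2}\,(c'/|c'|)^{a/2b}\,.
\]
We use the same map, and for flatness we only shorten their computation.

The distance is more delicate, because a straight line between two transformed curves can pass through zero and so leave the space of immersions. Bruveris \cite[Section 2]{Bruveris} points this out for $a=2b$, and indicates in a figure that one should then use paths passing close to the origin. Bauer, Charon, Klassen, Kurtek, Needham and Pierron \cite[Theorem 2.1]{BCKKNP} compute the distance of a finite-dimensional cone, integrate it, and perturb paths away from the apex. This gives a global formula for curves in $\R^d$ with $d\geq3$, but only a local one in the plane. For other $L^2$-type metrics with incomplete fibres, the passage from pointwise to global distances is carried out in \cite{Clarke,CS}. The shorter proof, in \cite{CS}, glues almost minimizing paths with a partition of unity.

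\subsection{Overview of the paper}

The simplification offered here is to let the exponent in the transform depend on the point of the curve. Dividing the angle by a suitable function turns the lower bound for the distance into the triangle inequality in $L^2$. Multiplying the angle of a straight segment by nearly the same function gives a smooth path of immersions whose energy can be computed exactly, and this is the upper bound. No knowledge of the distance on a cone, no theory of $L^2$-metrics on manifolds of maps, and no gluing or general position argument is needed. The truncated cosine in the answer is the classical one for metric cones \cite[Section 3.6]{BBI}.

Section~\ref{sec:notation} contains the basic identity, Section~\ref{sec:open} the main theorem, and Section~\ref{sec:shape} the curvature of shape space.

\section{Notation and background material}\label{sec:notation}

\subsection{Notation}

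Let $I=[0,2\pi]$ and identify $\R^2$ with $\C$. We work on
\[
\M=\Imm(I,\R^2)/\Tra\,,
\]
the space of smooth immersions modulo translations. The map $c\mapsto c'$ identifies it with the open subset $C^\infty(I,\C\setminus0)$ of $C^\infty(I,\C)$. Primes and dots denote derivatives in $\theta\in I$ and in time $t$. We write $v=c'/|c'|$, $n=iv$, $D_s=|c'|^{-1}\partial_\theta$ and $ds=|c'|\,d\theta$, and $\|\cdot\|$ is the norm of $L^2(I,d\theta)$. The geodesic distance $\dist$ is the infimum of the lengths of piecewise smooth paths in $\M$.

Put $\lambda=a/2b$ and write
\begin{equation}\label{eq:polar}
c'=\Big(\frac r{2b}\Big)^2e^{i\beta/\lambda}
\end{equation}
with smooth functions $r>0$ and $\beta$ on $I$. Thus $r=2b|c'|^{1/2}$, and $\beta$ is $\lambda$ times the turning angle. Every pair $(r,\beta)$ defines an element of $\M$, and that element determines $\beta$ up to a constant in $2\pi\lambda\Z$. Along a path we always take $\beta$ continuous on $[0,1]\times I$, which is possible because this rectangle is simply connected.

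\subsection{Variational formulas}

The following computation is the only one we need for the metric on $\M$.

\begin{lem}
Along any path in $\M$,
\begin{equation}\label{eq:G}
G^{a,b}_c(\dot c,\dot c)=\int_I\dot r^2+r^2\dot\beta^2\,d\theta\,.
\end{equation}
For any positive function $m$ of $\theta$ alone,
\begin{equation}\label{eq:m}
\big|\partial_t\big(re^{i\beta/m}\big)\big|^2=\dot r^2+\frac{r^2\dot\beta^2}{m^2}\,.
\end{equation}
\end{lem}

\begin{proof}
The logarithmic derivative of \eqref{eq:polar} is
\[
\langle D_s\dot c,v\rangle+i\langle D_s\dot c,n\rangle=\frac{\dot c'}{c'}=\frac{2\dot r}r+i\,\frac{\dot\beta}\lambda\,.
\]
Inserting this and $ds=r^2\,d\theta/4b^2$ into \eqref{eq:metric} gives \eqref{eq:G}. For \eqref{eq:m}, note that the derivative equals $(\dot r+ir\dot\beta/m)e^{i\beta/m}$.
\end{proof}

\section{Geodesics and distance for open curves}\label{sec:open}

For $4b^2\geq a^2$, that is $\lambda\le1$, the $R$-transform of \cite{BBMM} is
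\[
R(c)=|c'|^{1/2}\big(av,\sqrt{4b^2-a^2}\big)=\big(\lambda re^{i\beta/\lambda},\sqrt{1-\lambda^2}\,r\big)\in C^\infty(I,\R^3)\,.
\]
As $(r,\beta)$ ranges over $\R_{>0}\times\R$, the last expression sweeps out a cone $C^{a,b}$ without its apex. For $\lambda=1$ this is a punctured plane.

Given $c_0,c_1\in\M$, choose coordinates $(r_0,\beta_0)$ and $(r_1,\beta_1)$ for them. For $k\in\Z$ set $\delta_k=\beta_1-\beta_0+2\pi\lambda k$ and
\[
d_k=\Big(\int_I r_0^2+r_1^2-2r_0r_1\cos\big(\min(|\delta_k|,\pi)\big)\,d\theta\Big)^{1/2}.
\]
When $|k|$ is large, $|\delta_k|\ge\pi$ on all of $I$. Hence $d_k$ takes only finitely many values.

\begin{thm}\label{thm:main}
Let $a,b>0$.
\begin{enumerate}
\item The metric $G^{a,b}$ on $\M$ is flat. A path is a geodesic if and only if $q=re^{i\beta}$ is an affine function of $t$.
\item If $4b^2\geq a^2$, then $R$ is an isometry from $\M$ onto $C^\infty(I,C^{a,b})$ with the $L^2$-metric. A path $c(t)$ is a geodesic if and only if $t\mapsto R(c(t))(\theta)$ is a geodesic of the cone for every $\theta$.
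\item For all $c_0,c_1\in\M$,
\[
\dist(c_0,c_1)=\min_{k\in\Z}d_k\,.
\]
\end{enumerate}
\end{thm}

\begin{proof}
(1) Both $c'$ and $q$ arise from $(\log(r/2b),\beta)$ by an affine isomorphism followed by the exponential, which is a local diffeomorphism of $C^\infty(I,\C)$. So the local branches of $c\mapsto q$ are charts of $\M$. By \eqref{eq:G} and \eqref{eq:m} with $m=1$, the metric in these charts is the constant one, $\|\dot q\|^2$. Its Levi-Civita derivative is the ordinary derivative, its curvature vanishes, and its geodesic equation is $\ddot q=0$.

(2) The transform is obtained by composing $c'$ with a diffeomorphism from $\C\setminus0$ to $C^{a,b}$, so it is a diffeomorphism onto $C^\infty(I,C^{a,b})$. By \eqref{eq:m} with $m=\lambda$,
\[
|\partial_tR|^2=\lambda^2\dot r^2+r^2\dot\beta^2+(1-\lambda^2)\dot r^2=|\dot q|^2
\]
at every $\theta$. Thus $R$ is an isometry, and $re^{i\beta}$ is a local Euclidean coordinate on the cone. The claim about geodesics now follows from (1).

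(3) For a given $k$ write $\delta=\delta_k$ and $m_*=\max(1,|\delta|/\pi)$. Then $|\delta|/m_*=\min(|\delta|,\pi)$, so
\[
d_k=\big\|r_1e^{i\delta/m_*}-r_0\big\|\,.
\]

\emph{Lower bound.} Take any path from $c_0$ to $c_1$, with $\beta=\beta_0$ at time $0$. At time $1$ we have $\beta=\beta_0+\delta_k$ for one integer $k$, independent of $\theta$. For this $k$ put $z=re^{i\beta/m_*}$. Since $m_*\ge1$, formulas \eqref{eq:G} and \eqref{eq:m} give
\begin{equation}\label{eq:lower}
\operatorname{Length}\;\ge\;\int_0^1\|\dot z\|\,dt\;\ge\;\|z(1)-z(0)\|\;=\;d_k\,.
\end{equation}

\emph{Upper bound.} Fix any $k$ and any smooth function $m>m_*$, and put $\psi=\delta/m$. Then $|\psi|<\pi$, so the segment
\[
z=(1-t)\,r_0+t\,r_1e^{i\psi},\qquad 0\le t\le1\,,
\]
never meets $(-\infty,0]$. Hence $z=re^{i\gamma}$ with $r>0$ and $\gamma$ smooth on $[0,1]\times I$, where $\gamma$ runs from $0$ to $\psi$. The pair $(r,\beta)$ with $\beta=\beta_0+m\gamma$ is therefore a smooth path in $\M$ from $c_0$ to $c_1$. We have $r^2\dot\gamma=\operatorname{Im}(\bar z\dot z)=r_0r_1\sin\psi$, and so
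\[
\dot r^2+r^2\dot\beta^2=|\dot z|^2+(m^2-1)\,r^2\dot\gamma^2=|\dot z|^2+(m^2-1)\,r_0r_1\,\dot\gamma\sin\psi\,.
\]
Integrate over $t$ and $\theta$. Squared length is at most energy, so
\begin{equation}\label{eq:upper}
\dist(c_0,c_1)^2\le\big\|r_1e^{i\psi}-r_0\big\|^2+\int_I(m^2-1)\,r_0r_1\,\psi\sin\psi\,d\theta\,.
\end{equation}
Now let $m\to m_*$ uniformly, which is possible because $m_*$ is continuous. The first term tends to $d_k^2$. The second tends to $0$, because at every $\theta$ either $m_*=1$ or $\delta/m_*=\pm\pi$.
\end{proof}

\begin{remark}
The proof also shows that a shortest path exists exactly when some minimizing $k$ has $|\delta_k|<\pi$ on all of $I$. In that case the construction works with $m=1$ and gives a geodesic of length $d_k$.

Conversely, for a shortest path the integer $k$ is minimizing and both inequalities in \eqref{eq:lower} are equalities. The first forces $\dot\beta=0$ wherever $m_*>1$. This is impossible since $|\delta|>\pi$ there, so $m_*\equiv1$. The second then forces $q$ to trace the segment between its endpoints. As $q$ has no zeros, $|\delta|\neq\pi$ everywhere.
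\end{remark}

\begin{remark}\label{rem:printed}
As in \cite[Theorem 4.5]{BBMM}, the distance is built from pointwise distances with a single $k$ for the whole curve. The formula printed in the arXiv version of that theorem needs two corrections, both included above.

First, the pointwise distances must be combined in $L^2$, whereas the printed formula takes their integral. For $c_0(\theta)=\theta$ and $c_1(\theta)=4\theta$ the distance is $2b\sqrt{2\pi}$, while that integral is $4\pi b$.

Second, the angle must be truncated at $\pi$. Take $a=b=1$, $c_0'=1$ and $c_1'=e^{4i\theta}$, so that $r_0=r_1=2$ and $\delta_k=2\theta+\pi k$. Without truncation every $k$ would give the squared distance $16\pi$. The true value is $d_{-2}^2=24\pi$.
\end{remark}

\section{The induced metric on shape space}\label{sec:shape}

The group $\Diff(I)$ of increasing diffeomorphisms acts on $\M$ by isometries. Passing to the constant speed parameterization identifies $\M$ with $\mathcal S\times\Diff(I)$, where $\mathcal S=\M/\Diff(I)$ is the space of unparameterized open curves. Let $p:\M\to\mathcal S$ be the projection.

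Since the metric is weak, we check that horizontal projections exist; compare \cite{TP}. The vertical vectors at $c$ are $fv$ with $f(0)=f(2\pi)=0$. They satisfy $D_s(fv)=(D_sf)v+\kappa fn$, where $\kappa$ is the curvature of $c$. Integration by parts shows that $h-fv$ is orthogonal to all vertical vectors if and only if
\[
-b^2D_s^2f+a^2\kappa^2f=-b^2D_s\langle D_sh,v\rangle+a^2\kappa\langle D_sh,n\rangle\,.
\]
The homogeneous Dirichlet problem has only the zero solution, as one sees on multiplying by $f$ and integrating. So this linear ordinary differential equation has a unique solution vanishing at both ends, and the solution depends smoothly on $(c,h)$.

Thus $\mathcal S$ carries a metric $\overline G$ for which $p$ is a Riemannian submersion. Define $\nabla_XY$ on $\mathcal S$ by differentiating horizontal lifts in $\M$ and applying $Tp$. This is well defined because the action is isometric. It is metric and torsion-free because the derivative on $\M$ is, so it is the Levi-Civita derivative of $\overline G$. In particular, horizontal geodesics project to geodesics.

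In \cite{BBMM} the next theorem is deduced from O'Neill's formula \cite{ONeill}. We use instead the familiar Jacobi field argument for its sign, which is brief here because geodesics are straight lines.

\begin{thm}
For all $a,b>0$ the sectional curvature of $\mathcal S$ is non-negative.
\end{thm}

\begin{proof}
In the chart $q$, a reparameterization $\varphi$ acts by $q\mapsto\sqrt{\varphi'}\,(q\circ\varphi)$. The vertical vectors at $q$ are therefore $\zeta_\mu q=\mu q'+\frac12\mu'q$ with $\mu(0)=\mu(2\pi)=0$. For every $X$,
\[
\langle X,\zeta_\mu X\rangle_{L^2}=\tfrac12\int_I\big(\mu|X|^2\big)'\,d\theta=0\,.
\]
If $X$ is horizontal at $q$, it follows that $\langle X,\zeta_\mu(q+tX)\rangle_{L^2}=0$. So the line $q+tX$ stays horizontal.

Let $X,Y$ be horizontal at $q$, and use the same letters for their projections. For small $t$ and $\varepsilon$, the paths $t\mapsto p(q+t(X+\varepsilon Y))$ are geodesics in $\mathcal S$. Their variation at $\varepsilon=0$ is the Jacobi field $J(t)=T_{q+tX}\,p\,(tY)$, with $J(0)=0$ and $\nabla_tJ(0)=Y$. Let $\mathcal R$ be the curvature tensor of $\mathcal S$. The Jacobi equation gives $\nabla_t^2J(0)=0$ and $\nabla_t^3J(0)=-\mathcal R(Y,X)X$, so
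\[
\overline G(J,J)=t^2\|Y\|^2-\tfrac13t^4\,\overline G\big(\mathcal R(Y,X)X,Y\big)+O(t^5)\,.
\]
Since $Tp$ does not increase norms, the left side is at most $t^2\|Y\|^2$. Hence $\overline G(\mathcal R(Y,X)X,Y)\geq0$.
\end{proof}

\section{Conclusions}

The geometry of parameterized open curves follows from three choices of $m$ in \eqref{eq:m}. The choice $m=1$ gives the flat charts of \cite{NK}, the choice $m=\lambda$ gives the cone of \cite{BBMM}, and the choice $m=\max(1,|\delta_k|/\pi)$ gives the distance. The distance formula agrees with the local formula of \cite{BCKKNP} for nearby curves and extends it to all pairs of smooth plane immersions.

For closed curves the lower bound \eqref{eq:lower} still holds. The paths used in \eqref{eq:upper} need not stay closed, so we make no claim about the exact distance in that case.

\end{document}
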